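\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\br}{br}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Connectedness and overrings of Noetherian local domains]
{Connectedness and integrally closed local overrings of Noetherian local domains}
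\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinzer, Loper, Olberding and Toeniskoetter showed that over a two-dimensional regular local ring, a closed connected set of dominating valuation rings is determined by its intersection. We find all Noetherian local domains with this property. An excellent normal local domain $D$ has it exactly when $\dim D\le 2$ and $\Cl(\widehat D)/\Cl(D)$ is torsion, and a variant of this criterion holds without excellence or normality. For a Henselian local subring of any field, Noetherian or not, the property holds exactly when the space of dominating valuation rings has dimension at most one.
\end{abstract}

\keywords{Valuation ring, Zariski--Riemann space, divisor class group, completion, Henselian ring}
\subjclass[2020]{13A18, 13C20, 13J15, 14B05}

\maketitle

\section{Introduction}

Our starting point is a connectedness theorem of Heinzer, Loper, Olberding and Toeniskoetter. Let $D$ be a local subring of a field $F$. Write $\Val_F(D)$ for the space of valuation rings of $F$ dominating $D$, with the Zariski topology, and $A(Z)$ for the intersection of a nonempty set $Z$ of such rings. Let $\cA_F(D)$ be the set of local subrings of $F$ that dominate $D$, are residually algebraic over $D$ and are integrally closed in $F$. The subscript is dropped when $F$ is the quotient field of $D$. Connected sets are understood to be nonempty.

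\begin{theorem}[\cite{HLOT1}]\label{VCT}
If $Z$ is a closed connected subset of $\Val_F(D)$, then $A(Z)\in\cA_F(D)$. If $A\in\cA_F(D)$, then $\Val_F(A)$ is a closed connected subset of $\Val_F(D)$ whose intersection is $A$.
\end{theorem}

We say that \emph{the Nullstellensatz holds for $(D,F)$} if the maps $Z\mapsto A(Z)$ and $A\mapsto\Val_F(A)$ are inverse bijections between the closed connected subsets of $\Val_F(D)$ and $\cA_F(D)$. Equivalently, $Z=\Val_F(A(Z))$ for every closed connected $Z$. When $F$ is the quotient field of $D$, we speak of the Nullstellensatz for $D$.

The main result of \cite{HLOT2}, Theorem~1.2 there, is the Nullstellensatz for two-dimensional regular local rings. (For these, $\cA(D)$ consists of all integrally closed local overrings other than $F$ and the essential and divisorial valuation rings.) It belongs to a program, continued in \cite{HLOT3}, for classifying the integrally closed overrings of such rings. Here we determine exactly which Noetherian local domains satisfy the Nullstellensatz.

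\begin{theorem}\label{main}
The following are equivalent for a Noetherian local domain $D$.
\begin{enumerate}
\item The Nullstellensatz holds for $D$.
\item Every nonempty closed subset of $\Val(D)$ whose intersection is local is connected.
\item $\dim D\le2$, and each two-dimensional localization $R$ of the integral closure of $D$ at a maximal ideal has the following property.
\begin{itemize}
\item[$(*)$] Every height one prime of the completion $\widehat R$ is the radical of an ideal that is isomorphic, as a module, to $I\widehat R$ for some ideal $I$ of $R$.
\end{itemize}
\end{enumerate}
If $\widehat R$ is normal, as is the case when $D$ is excellent, then $(*)$ holds if and only if $\Cl(\widehat R)/\Cl(R)$ is a torsion group.
\end{theorem}

A regular local ring satisfies $(*)$ with $I=R$, so this recovers the theorem of \cite{HLOT2}, which is not used in the proof. It also gives the Nullstellensatz for excellent rational surface singularities and for excellent normal surface singularities with finite residue field (Corollary~\ref{cases}). For a point on a complex projective surface, the criterion becomes the surjectivity of a single linear map (Corollary~\ref{complex}). In particular, the Nullstellensatz can fail in dimension two, and it can hold for just one of two rings with the same completion (Example~\ref{cone}).

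Without Noetherian assumptions, the relevant dimension is that of the space $\Val_F(D)$. This is the supremum of the residual transcendence degrees over $D$ of its members.

\begin{theorem}\label{hensel}
Let $D$ be a local subring of a field $F$. If the Nullstellensatz holds for $(D,F)$, then $\dim\Val_F(D)\le1$. If $D$ is Henselian, the converse is true.
\end{theorem}

It follows that for every integrally closed local domain $D$ with $\dim\Val(D)\le1$, the closed connected subsets of $\Val(D)$ are classified by local overrings of the Henselization of $D$ (Corollary~\ref{henselization}).

In Section~3 we construct elements of $F$ with prescribed poles and prove Theorem~\ref{hensel}. The construction is a valuation-theoretic, non-Noetherian form of the method used to contract fiber components of relative curves in \cite[\S6.7]{BLR} and \cite{Sch}. Section~4 reduces the two-dimensional Noetherian case to the existence of height one primes whose branches all lie in a given open set. This condition is related to \cite[Theorem~3.1]{HLOT2} and is analogous to the local Skolem property of \cite{GMP}. In Section~5 we translate it into $(*)$, using the comparison of Picard groups with those of thickened fibers that goes back to Artin \cite{Art} and Lipman \cite{Lip}. The idea that torsion of divisor classes governs contractibility is classical; see G\"ohner \cite{Goh} and Hironaka's example \cite[Example~V.5.7.3]{HarAG}. Section~6 answers the two questions posed in \cite{HLOT2} and describes the case that remains open.

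\section{Preliminaries}

\emph{In this section and the next, $D$ is any local subring of a field $F$, with maximal ideal $\m$ and residue field $k$.} The maximal ideal of a valuation ring $V$ is written $\M_V$.

\medskip\noindent\textbf{(2.1)}
For a subring $B$ of $F$, let $\Zar_F(B)$ be the space of valuation rings of $F$ containing $B$. A basic open set consists of the rings containing a given finite subset of $F$. The subspace $\Val_F(D)$ is closed in $\Zar_F(D)$.

Let $V\in\Val_F(D)$ have residue field $L$. The closure of $V$ consists of the $W\in\Val_F(D)$ with $W\subseteq V$, and $W\mapsto W/\M_V$ identifies it with $\Zar_L(k)$. So $V$ is a closed point unless it is residually transcendental over $D$. Every neighborhood of $V$ contains a closed point from the closure of $V$. Indeed, a finitely generated $k$-subalgebra of $L$ has a residue field algebraic over $k$, and hence lies in a valuation ring of $L$ that is residually algebraic over $k$.

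\medskip\noindent\textbf{(2.2)}
A \emph{projective model} is a scheme $\Proj D[x_0t,\dots,x_nt]$, where the $x_i$ are nonzero elements of $F$ and $t$ is an indeterminate. Its normalization in $F$ is a \emph{normal model}, and a \emph{model} is a scheme of either kind. A model $X$ carries an ample, globally generated line bundle $\cO(1)$. Every nonempty closed subset of $X$ meets the closed fiber $X_\m$.

The center map $d_X:\Zar_F(D)\to X$ is continuous, closed and surjective, as is the center map $\Zar_F(B)\to\Spec B$ for any subring $B$ of $F$; see \cite[Chapter~VI, \S17]{ZS}. We have $d_X^{-1}(X_\m)=\Val_F(D)$. If $X$ is a normal model, or $B$ is integrally closed in $F$, then the fibers of the center map are connected by Theorem~\ref{VCT}. In that case, for any subset $E$ of the target, the clopen subsets of the preimage of $E$ are the preimages of the clopen subsets of $E$.

Suppose $Z\subseteq\Val_F(D)$ is closed and $V\in\Val_F(D)\setminus Z$. Choose nonzero $x_1,\dots,x_n\in V$ such that no ring in $Z$ contains them all. On the projective model $X$ given by $1,x_1,\dots,x_n$, and on its normalization, we have $d_X(V)\notin d_X(Z)$. If $V$ is residually transcendental, we may take $x_1$ to have transcendental residue, and then $d_X(V)$ is not a closed point.

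\medskip\noindent\textbf{(2.3)}
Let $Z\subseteq\Val_F(D)$ be closed, $V\in Z$ and $f\in A(Z)$. The residue of $f$ at $V$ is algebraic over $k$, since otherwise some ring in the closure of $V$ would omit $f$. Hence $\M_V\cap A(Z)$ is a maximal ideal. If $A(Z)$ is local, it follows that $A(Z)\in\cA_F(D)$ and $Z\subseteq\Val_F(A(Z))$.

\medskip\noindent\textbf{(2.4)}
If $D$ is a Noetherian local domain of dimension $d\ge1$, then $\dim\Val(D)=d-1$. The upper bound follows from Abhyankar's inequality \cite[Theorem~1]{Abh}. The lower bound holds because the blowup of a parameter ideal has a closed fiber of dimension $d-1$.

The integral closure of a Noetherian domain of dimension at most two is Noetherian. It has finitely many primes over each prime, and the residue field extensions are finite \cite[(33.2), (33.10), (33.12)]{Nag}.

\section{Separating closed sets of valuation rings}

We approach the Nullstellensatz through two conditions on $(D,F)$.
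\begin{itemize}
\item[(Sep)] If $Z\subseteq\Val_F(D)$ is nonempty and closed and $V\in\Val_F(D)\setminus Z$ is residually transcendental, then some ring in the closure of $V$ does not contain $A(Z)$.
\item[(Con)] Every nonempty closed $Z\subseteq\Val_F(D)$ with $A(Z)$ local is connected.
\end{itemize}

\begin{lemma}\label{nonclosed}
Let $\emptyset\ne Z\subsetneq Y$ be closed subsets of $\Val_F(D)$, with $Y$ connected. Then $Y\setminus Z$ contains a residually transcendental valuation ring.
\end{lemma}

\begin{proof}
By (2.2) there is a projective model $X$ for which $d_X(Y)\setminus d_X(Z)$ is nonempty. This is a proper open subset of the connected space $d_X(Y)$, so it is not closed. A locally closed subset of the projective $k$-scheme $X_\m$ that consists of closed points is finite, hence closed. Thus $d_X(Y)\setminus d_X(Z)$ has a point whose residue field is transcendental over $k$, and any ring in $Y$ centered there will do.
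\end{proof}

\begin{lemma}\label{implications}
Condition {\rm(Sep)} implies {\rm(Con)}, and {\rm(Con)} implies the Nullstellensatz.
\end{lemma}

\begin{proof}
Let $Z$ be nonempty and closed with $A=A(Z)$ local. By (2.3) and Theorem~\ref{VCT}, the set $Y=\Val_F(A)$ is closed and connected and contains $Z$. If $Z\ne Y$, then Lemma~\ref{nonclosed} gives a residually transcendental $V\in Y\setminus Z$, and every ring in the closure of $V$ contains $A$. So (Sep) forces $Z=Y$, which proves the first assertion.

If $Z\neq Y$, then by (2.1) the set $Y\setminus Z$ also contains a closed point $W$. The closed set $Z\cup\{W\}$ is disconnected and has intersection $A$. So (Con) also forces $Z=Y$.
\end{proof}

The next lemma gives the obstruction in higher dimension. It is suggested by the observation at the end of \cite[Section~3]{HLOT2} about a line in the exceptional plane of a three-dimensional regular local ring.

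\begin{lemma}\label{high}
If $\dim\Val_F(D)\ge2$, then the Nullstellensatz fails for $(D,F)$.
\end{lemma}

\begin{proof}
Choose $V\in\Val_F(D)$ whose residue field $L$ contains elements $x,y$ algebraically independent over $k$. Let $k'$ be the algebraic closure of $k$ in $L$, and consider the proper closed subset
\[
Z=\{W\in\Zar_L(k): x\notin W\text{ or }y\notin W\}
\]
of $\Zar_L(k)$. We show that $Z$ is connected and that $A(Z)=k'$. By (2.1), the closure of $V$ then has a proper closed connected subset with the same intersection as itself, and the lemma follows.

Let $f\in L\setminus k'$. One of $x,y$, say $x$, is transcendental over $k'(f)$. A valuation ring of $L$ centered on the ideal $(1/x,1/f)$ of $k'[1/x,1/f]$ belongs to $Z$ and omits $f$. Thus $A(Z)=k'$.

Let $K_1$ and $K_2$ be the algebraic closures of $k'(x)$ and $k'(y)$ in $L$. Let $W_1$ range over the rings in $\Zar_{K_1}(k')$ omitting $x$, and $W_2$ over those in $\Zar_{K_2}(k')$ omitting $y$. Then $Z$ is the union of the sets $\Val_L(W_1)$ and $\Val_L(W_2)$. These are connected by Theorem~\ref{VCT}, so it is enough to show that every $\Val_L(W_1)$ meets every $\Val_L(W_2)$.

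Since $k'$ is algebraically closed in $K_1$, the ring $K_1\otimes_{k'}K_2$ has a single minimal prime. It is integral over $k'(x)\otimes_{k'}k'(y)$, which embeds in $L$. The kernel of $K_1\otimes_{k'}K_2\to L$ is therefore a minimal prime, that is, the nilradical. Hence the subring of $L$ generated by $W_1$ and $W_2$ has the same spectrum as $W_1\otimes_{k'}W_2$, and so has a prime containing both $\M_{W_1}$ and $\M_{W_2}$. A valuation ring of $L$ centered on this prime dominates $W_1$ and $W_2$.
\end{proof}

To verify (Sep) we need elements of $F$ with prescribed poles.

\begin{lemma}\label{poles}
Let $0\ne u\in F$, and let $\Omega$ be a clopen subset of the space
\[
N(u)=\{V\in\Zar_F(D):u\in\M_V\}.
\]
Then $\Omega=\{V\in\Zar_F(D):f\notin V\}$ for some $f\in F$.
\end{lemma}

\begin{proof}
Let $B$ be the integral closure of $D[u]$ in $F$. The set $N(u)$ is the preimage of $\Spec B/uB$ in $\Zar_F(B)$, so by (2.2) the set $\Omega$ comes from an idempotent of $B/uB$. Thus there are $e,b\in B$ with $e^2-e=ub$ and
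\[
\Omega=\{V\in N(u):e\notin\M_V\}.
\]
Choose a finitely generated subring $D_0$ of $D$ such that $B_0=D_0[u,e,b]$ is a finite $D_0[u]$-module, with generators $b_1,\dots,b_r$ say. Choose $c\ge1$ such that each $b_i/u^c$ is integral over $D_0[1/u]$, and put
\[
B_\infty=\sum_i D_0[1/u]\,\frac{b_i}{u^c},\qquad H=B_0[1/u]/(B_0+B_\infty).
\]
The $D_0$-module $H$ is generated by the $b_i/u^j$ with $0<j<c$, so it is Noetherian.

Idempotents lift modulo nilpotent ideals. Hence for each $j\ge1$ there is $e_j\in B_0$ with $e_j-e\in uB_0$ and $e_j^2-e_j\in u^jB_0$. For some $n$, the class of $e_n/u^n$ in $H$ lies in the span of the classes of the $e_j/u^j$ with $j<n$. This gives $a_j\in D_0$ and $h\in B_0$ such that
\[
f:=\frac{e_n}{u^n}-\sum_{j<n}a_j\frac{e_j}{u^j}-h\in B_\infty .
\]

Let $V\in\Zar_F(D)$. If $V\notin N(u)$, then $1/u\in V$, so $f\in B_\infty\subseteq V$. If $V\in N(u)\setminus\Omega$, then $e_j-1$ is a unit of $V$, so $e_j\in u^jV$ for all $j$, and again $f\in V$. If $V\in\Omega$, then $u^nf\equiv e\pmod{uV}$, so $u^nf$ is a unit of $V$ and $f\notin V$.
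\end{proof}

We will use the following consequence of homogeneous prime avoidance: given a globally generated line bundle and finitely many points, some positive power of the bundle has a section vanishing at none of the points.

\begin{corollary}\label{polesmodel}
Let $X$ be a model, let $n\geq1$, and let $a$ be a nonzero section of $\cO(n)$ with only finitely many zeros on $X_\m$. For each clopen subset $\Gamma$ of the zero set of $a$, there is $f\in F$ such that
\[
d_X^{-1}(\Gamma)=\{V\in\Zar_F(D):f\notin V\}.
\]
\end{corollary}

\begin{proof}
After replacing $a$ by a power, we can find a nonzero section $b$ of the same line bundle that has no zero in common with $a$ on $X_\m$, and hence none on $X$. Then $N(a/b)$ is the preimage of the zero set of $a$, and Lemma~\ref{poles} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hensel}]
The first assertion is Lemma~\ref{high}. Suppose that $D$ is Henselian and $\dim\Val_F(D)\le1$. By Lemma~\ref{implications}, it suffices to verify (Sep). Given $Z$ and $V$, use (2.2) to choose a projective model $X$ on which $d_X(V)$ is a nonclosed point outside $d_X(Z)$. Every point of $X_\m$ is the center of a ring in $\Val_F(D)$, so $\dim X_\m=1$. Choose a closed point $x\notin d_X(Z)$ in the closure of $d_X(V)$.

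By homogeneous prime avoidance, there is a form $a$ of positive degree that vanishes at $x$ and does not vanish identically on any curve in $X_\m$. Its zero scheme is proper over $D$ and has a finite closed fiber. Since $D$ is Henselian, this scheme has a clopen subset $\Gamma$ with $\Gamma\cap X_\m=\{x\}$ \cite[(18.5.11)]{EGA}. The element $f$ provided by Corollary~\ref{polesmodel} lies in $A(Z)$. As $d_X$ is closed, some ring in the closure of $V$ is centered at $x$, and this ring omits $f$.
\end{proof}

\begin{corollary}\label{henselization}
Let $D$ be an integrally closed local domain with quotient field $F$ and Henselization $D^h$. The map $A\mapsto\{V\cap F:V\in\Val(A)\}$ is a bijection from $\cA(D^h)$ onto the set of closed connected subsets of $\Val(D)$ if and only if $\dim\Val(D)\le1$.
\end{corollary}

\begin{proof}
The ring $D^h$ is an integrally closed local domain; let $F^h$ be its quotient field. By \cite[Theorem~1]{dFT}, restriction is a bijection $\Val(D^h)\to\Val(D)$. The restriction map $\Zar_{F^h}(D)\to\Zar_F(D)$ is a spectral map along which specializations lift, so it is closed. Also, $\Val(D^h)$ is closed in $\Zar_{F^h}(D)$ by Theorem~\ref{VCT}. The bijection is therefore a homeomorphism, and we apply Theorem~\ref{hensel} to $D^h$.
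\end{proof}

\section{Branches of height one primes}

\emph{From here through Theorem~\ref{completion}, $D$ is a two-dimensional normal Noetherian local domain and $F$ is its quotient field.} Write $U_R$ for the punctured spectrum of a local ring $R$. For every model $X$, the map $X\to\Spec D$ is an isomorphism over $U_D$. By (2.4), $X$ is a two-dimensional Noetherian scheme and $\dim X_\m\le1$. By a \emph{curve} in $X_\m$ we mean a one-dimensional irreducible component.

For a height one prime $\p$ of $D$, the set of \emph{branches} of $\p$ is
\[
\br(\p)=\{V\in\Val(D):V\subseteq D_\p\}.
\]
Since $d_X$ is closed, $d_X(\br(\p))$ is the intersection of $X_\m$ with the closure of $\p$ in $X$.

\begin{lemma}\label{tubes}\leavevmode
\begin{enumerate}
\item If $X$ is a model and $x$ is a closed point on a curve in $X_\m$, then $d_X^{-1}(x)$ has nonempty interior in $\Val(D)$.
\item If $\mathcal U$ is a nonempty open subset of $\Val(D)$, then there are a model $X$ and a curve $E$ in $X_\m$ such that $d_X^{-1}(x)\subseteq\mathcal U$ for all but finitely many $x\in E$. One may take $X$ to be either projective or normal.
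\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $\cO_{X,x}$ is Noetherian of dimension two, so by (2.4) it is dominated by a residually transcendental $V\in\Val(D)$. Choose a model $X'$ mapping to $X$ on which $V$ is centered at the generic point of a curve $E'$. The curve $E'$ maps to $x$. The points of $E'$ lying on no other component of $X'_\m$ form a nonempty open subset of $X'_\m$, whose preimage is open in $\Val(D)$ and contained in $d_X^{-1}(x)$.

(2) The set $\mathcal U$ contains a residually transcendental ring $V$, by (2.4) if $\mathcal U=\Val(D)$ and by Lemma~\ref{nonclosed} otherwise. Apply (2.2) to $V$ and the complement of $\mathcal U$, and let $E$ be the closure of the center of $V$.
\end{proof}

\begin{theorem}\label{branches}
The Nullstellensatz for $D$ and condition {\rm(Con)} are each equivalent to the following condition.
\begin{itemize}
\item[{\rm(Br)}] Every nonempty open subset of $\Val(D)$ contains $\br(\p)$ for some height one prime $\p$ of $D$.
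\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{implications}, it is enough to show that the Nullstellensatz implies (Br) and that (Br) implies (Sep).

Assume the Nullstellensatz, and let $\mathcal U$ be a nonempty open set. By Lemma~\ref{tubes}(2), there are a normal model $X$ and a closed point $x$, lying on a curve in $X_\m$ and on no other component, such that $d_X^{-1}(x)\subseteq\mathcal U$. The fiber $X_\m$ is connected by Theorem~\ref{VCT}, and so $X_\m\setminus\{x\}$ is connected. By (2.2), $\Val(D)\setminus d_X^{-1}(x)$ is connected, and hence so is its closure $Z$. Lemma~\ref{tubes}(1) shows that $Z\ne\Val(D)$. The Nullstellensatz now gives an element $f\in A(Z)\setminus D$. Choose a height one prime $\p$ with $f\notin D_\p$. Every branch of $\p$ omits $f$, so $\br(\p)\subseteq\Val(D)\setminus Z\subseteq\mathcal U$.

Now assume (Br), and let $Z$ and $V$ be as in (Sep). Choose a normal model $X$ on which $V$ is centered at the generic point of a curve $E\not\subseteq d_X(Z)$. By (2.4), the reduced scheme $E$ is finite over a projective curve over $k$, so it is regular at all but finitely many points. Since $X$ is normal and Noetherian, the ideal of $E$ is principal near the generic point of $E$. Hence there is a closed point $x\in E\setminus d_X(Z)$ at which $X$ is regular.

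By (Br) and Lemma~\ref{tubes}(1), there is a height one prime of $D$ whose closure $\Gamma$ in $X$ meets $X_\m$ only at $x$. Since $\cO_{X,x}$ is factorial, $\Gamma$ is a Cartier divisor. For large $n$, the bundle $\cO(n)(-\Gamma)$ is globally generated. So for some $r\geq 1$ its $r$th power has a section that vanishes neither at $x$ nor at any generic point of $X_\m$. The zero set $\Gamma'$ of this section meets $X_\m$ in a finite set, and it is disjoint from $\Gamma$ because $x$ is the only closed point of $\Gamma$. The corresponding section of $\cO(nr)$ has zero set $\Gamma\sqcup\Gamma'$. By Corollary~\ref{polesmodel}, some $f\in F$ is omitted by exactly those rings in $\Val(D)$ that are centered at $x$. Then $f\in A(Z)$, while some ring in the closure of $V$ omits $f$.
\end{proof}

\section{Divisor classes of the completion}

We now show that (Br) is equivalent to $(*)$. Put $T=\widehat D$. This is a two-dimensional Cohen--Macaulay ring, so it is equidimensional and has no embedded primes. It need not be reduced or have irreducible spectrum.

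If $X$ is a projective model, then $X_T=X\times_D\Spec T$ has the same closed fiber as $X$, and $X_T\to\Spec T$ is an isomorphism over $U_T$. The closure in $X_T$ of a height one prime $Q$ of $T$ is an integral scheme that is finite over the complete local domain $T/Q$. It therefore has exactly one closed point.

\begin{theorem}\label{completion}
The ring $D$ satisfies {\rm(Br)} if and only if it satisfies $(*)$.
\end{theorem}

The proof rests on two lemmas. The first says that a divisor sufficiently close to a general height one prime of the completion is linearly equivalent to a multiple of that prime.

\begin{lemma}\label{nearby}
Let $S$ be the quotient of $T$ by a nilpotent ideal, and let $Q$ be a height one prime of $S$ such that $S_Q$ is a DVR. There are a blowup $Y'$ of an $\m S$-primary ideal and a closed point $y'$, lying on a curve in the closed fiber of $Y'$, with the following property. If $\Delta$ is a nonzero effective Cartier divisor on $U_S$ all of whose points specialize to $y'$, then $\cO(\Delta)\cong\cO(dQ)$ on $U_S$ for some $d\ge1$.
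\end{lemma}

\begin{proof}
Starting from $\Spec S$, repeatedly blow up the closed point of the closure of $Q$. Each scheme in this sequence is the blowup of an $\m S$-primary ideal \cite[Premi\`ere partie, Lemme~5.1.4]{RG}.

\medskip\noindent\textsc{Claim 1}: \emph{The sequence contains the blowup $Y$ of an $\m S$-primary ideal $\mathfrak c$ with the following property. At the closed point $y$ of the closure $\Gamma$ of $Q$, the ring $B=\cO_{Y,y}$ is regular, with regular parameters $\pi,z$ such that $z$ defines $\Gamma$ and $\mathfrak cB=\pi^\ell B$ for some $\ell\geq1$.}

\medskip
Since $S/Q$ has finite normalization, the closure of $Q$ becomes regular after finitely many steps. Let $C$ be the local ring of the ambient scheme at the closed point of this closure. Let $\q$ be the prime of $C$ corresponding to $Q$, and let $\pi\in C$ lift a uniformizer of the DVR $C/\q$. After $N$ more steps we reach the ring
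\[
C_N=C[\q/\pi^N]_{(\pi,\,\q/\pi^N)},
\]
in which $\pi$ is a nonzerodivisor and $\q/\pi^N$ generates the prime corresponding to $Q$. Any $s\in C\setminus\q$ is congruent modulo $\q$ to a unit times $\pi^c$ for some $c$. So $s$ is a unit times $\pi^c$ in $C_N$ once $N>c$.

Since $C_\q$ is a DVR, the $C/\q$-module $\q/\q^{(2)}$ is free of rank one. Write $\q=wC+\q^{(2)}$, and choose $s\notin\q$ with $s\q^{(2)}\subseteq w^2C$. With $c$ as above and $N>c$, we get
\[
\q^{(2)}/\pi^N\subseteq\pi^{N-c}(w/\pi^N)^2C_N .
\]
Thus $z=w/\pi^N$ generates the prime corresponding to $Q$, and $\pi,z$ generate the maximal ideal of $C_N$. This ring has a nonmaximal prime of height one, so it is regular of dimension two. Finally, $\m S\cdot C_N\subseteq\pi C_N$, and for large $N$ a fixed element of $\m S\setminus Q$ becomes a unit times a power of $\pi$. So the principal ideal $\mathfrak cC_N$ has radical $\pi C_N$. This proves Claim~1.

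\medskip
Let $Y_j$ be the closed subscheme of $Y$ defined by $\mathfrak c^j\cO_Y=\cO_Y(j)$. By Serre vanishing, there is $n\ge1$ such that $H^1(Y_1,\cO(j))=0$ for all $j\ge n$.

\medskip\noindent\textsc{Claim 2}: \emph{A line bundle $\cL$ on $Y$ that is trivial on $Y_n$ is trivial.}

\medskip
The kernel of $\cL|_{Y_{j+1}}\to\cL|_{Y_j}$ is $\cL(j)|_{Y_1}\cong\cO_{Y_1}(j)$. Hence a trivializing section on $Y_n$ lifts successively to every $Y_j$. Since $S$ is complete, the theorem on formal functions lifts it to $Y$. The lift has no zero on the closed fiber, and so it has none on $Y$. This proves Claim~2.

\medskip
Put $N=n\ell$. Let $Y'$ be the scheme obtained from $Y$ by $N$ more steps, and let $y'$ be the closed point of the closure of $Q$ in $Y'$. Its local ring is $B'=B[z/\pi^N]_{(\pi,\,z/\pi^N)}$, and $y'$ lies on the curve $\pi=0$. Let $\Delta$ be as in the statement. Its points are height one primes of $B$ not containing $\pi$. So its closure $\overline\Delta$ in $Y$ is a Cartier divisor whose only closed point is $y$, where it is defined by some $h\in B$ prime to $\pi$. Let $d\ge1$ be the order of $h$ in $B$.

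\medskip\noindent\textsc{Claim 3}: \emph{There is a unit $\varepsilon\in B$ such that $h\equiv\varepsilon z^d\pmod{\pi^NB}$.}

\medskip
At each of the $N$ steps, the only closed point of the strict transform of $\overline\Delta$ is the image of $y'$. From the first step we see that the initial form of $h$ is a scalar multiple of $z^d$. So $h=\pi^dh_1$, where $h_1$ defines the strict transform and is congruent modulo $\pi$ to a unit times $(z/\pi)^d$. If $N\ge2$, the initial form of $h_1$ is likewise a scalar multiple of a power of $z/\pi$, and the congruence shows that the exponent is $d$. Continuing in this way gives $h\in\pi^{Nd}B'$.

Since $B/zB$ is a DVR with uniformizer $\pi$, we can write
\[
h=\varepsilon z^d+\sum_{i<d}\varepsilon_i\pi^{m_i}z^i,
\]
where each $\varepsilon_i$ is zero or a unit. The shape of the initial form of $h$ shows that $\varepsilon$ is a unit. With $v=z/\pi^N$, we obtain
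\[
\sum_{i<d}\varepsilon_i\pi^{m_i+Ni}v^i\in\pi^{Nd}B'.
\]
The image of $v$ in $B'/\pi B'$ is transcendental over the residue field of $B$, so the nonzero terms with the least power of $\pi$ cannot cancel. Hence $m_i\ge N(d-i)\ge N$ whenever $\varepsilon_i\ne0$. This proves Claim~3.

\medskip
We have $\pi^NB=\mathfrak c^nB$, and $z$ is a nonzerodivisor modulo this ideal. By Claim~3, $\overline\Delta$ and $d\Gamma$ restrict to the same Cartier divisor on $Y_n$. By Claim~2, $\cO(\overline\Delta)\cong\cO(d\Gamma)$. Restricting to $U_S$ proves the lemma.
\end{proof}

The second lemma is needed only when $T$ is not reduced.

\begin{lemma}\label{lifting}
Let $P$ be a height one prime of $T$, and let $\n$ be a nilpotent ideal of $T$ supported on the irreducible components of $\Spec T$ through $P$. Let $\cL$ be a line bundle on $U_T$ whose restriction to $U_{T/\n}$ has a section with zero set $\{P\}$. Then a positive power of $\cL$ has a section on $U_T$ with zero set $\{P\}$.
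\end{lemma}

\begin{proof}
The Hartshorne--Lichtenbaum theorem \cite[Theorem~3.1]{HarCD} states that if $R$ is a complete local domain of dimension $d$ and $J$ is an ideal with $\dim R/J>0$, then $H^d_J$ vanishes on all $R$-modules. A finite $T$-module $G$ supported on the components through $P$ has a finite filtration whose factors are modules over rings $T/\q$, with $\q\subset P$ a minimal prime. Therefore
\begin{equation}\label{HL}
H^1(U_T\setminus\{P\},\widetilde G)=H^2_P(G)=0 .
\end{equation}

By induction, it suffices to show that if $\sigma$ is a section of $\cL$ over $U_{T/\n^i}$ with zero set $\{P\}$, then a power of $\sigma$ lifts to $U_{T/\n^{i+1}}$. Put $G=\n^i/\n^{i+1}$. The differences of local lifts of $\sigma$ define the obstruction $\omega\in H^1(U_T,\widetilde G\otimes\cL)$ to lifting $\sigma$. As $G$ has square zero, the obstruction to lifting $\sigma^r$ is $r\sigma^{r-1}\omega$. By \eqref{HL}, $\omega$ restricts to zero on the open set where $\sigma$ does not vanish. Hence $\omega$ is annihilated by a power of $\sigma$, and $\sigma^r$ lifts for large $r$.
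\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Assume (Br), and let $P$ be a height one prime of $T$. Let $\n$ be the intersection of the minimal primes contained in $P$ with the primary components of $(0)$ that belong to the other minimal primes. Then $\n$ is as in Lemma~\ref{lifting}. The ring $S=T/\n$ has no embedded primes and is generically reduced along the components through $P$. Call a closed point $Q$ of $U_S$ \emph{good} if $S_Q$ is a DVR. The regular locus of $S$ is open, so all but finitely many closed points on the components through $P$ are good. Let $H$ be the subgroup of $\Pic U_S$ consisting of the classes that have a positive multiple in the image of $\Pic U_D$.

We first show that the class of each good point $Q$ lies in $H$. Take $Y'$ and $y'$ from Lemma~\ref{nearby}. Every $\m S$-primary ideal is extended from an $\m$-primary ideal of $D$. Hence there is a projective model $X$ such that $Y'$ is a closed subscheme of $X_T$ with the same underlying space, and $y'$ is a closed point on a curve in $X_\m$. By (Br) and Lemma~\ref{tubes}(1), there is a height one prime $\p$ of $D$ whose closure in $X$ meets $X_\m$ only at $y'$. The pullback of $\p$ to $U_S$ is a nonzero effective Cartier divisor, all of whose points specialize to $y'$. By Lemma~\ref{nearby}, its class is a positive multiple of the class of $Q$, as required.

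Next choose an effective Cartier divisor $\Pi$ on $U_S$ with support $\{P\}$. This is possible because $PS_P$ contains a nonzerodivisor. Let $\sigma_0$ be the canonical section of $\cO(\Pi)$. Since $U_S$ is quasi-affine, $\cO(\Pi)$ also has a section $\tau$ that does not vanish at $P$. Let $\Lambda$ be the union of the components of $U_S$ not through $P$ and the closed points other than $P$ that are not good. This is a closed set not containing $P$, so some $a\in S$ vanishes on $\Lambda$ but not at $P$. The section $\sigma_0+a\tau$ has no zero on $\Lambda\cup\{P\}$. It therefore vanishes at no generic point, and its divisor is a sum of good points. Hence the class of $\Pi$ lies in $H$.

By Lemma~\ref{lifting}, there is now a line bundle on $U_D$ whose pullback to $U_T$ has a section $\sigma$ with zero set $\{P\}$. Its module of sections over $U_D$ is isomorphic to $I^{-1}=(D:_FI)$ for a divisorial ideal $I$ of $D$. By flat base change,
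\[
\sigma\in I^{-1}\otimes_DT=\Hom_T(IT,T).
\]
The map $\sigma$ is an isomorphism at every point of $U_T$ except $P$, where it is not surjective. It is injective because $T$ has no embedded primes. Its image is thus an ideal isomorphic to $IT$ with radical $P$. This proves $(*)$.

Conversely, assume $(*)$, and let $\mathcal U$ be a nonempty open subset of $\Val(D)$. By Lemma~\ref{tubes}(2), there are a projective model $X$ and a closed point $x$ on a curve in $X_\m$ with $d_X^{-1}(x)\subseteq\mathcal U$. The ring $\cO_{X_T,x}$ has dimension two, so it has infinitely many primes that are neither minimal nor maximal. Only finitely many of these contain $\m$. Hence $x$ is the closed point of the closure $\overline P$ in $X_T$ of some height one prime $P$ of $T$.

By $(*)$, there are a nonzero ideal $I$ of $D$ and an element $\sigma\in I^{-1}\otimes_DT$ such that $\mathfrak b=\sigma(IT)$ has radical $P$. Replacing $I$ by $(I^{-1})^{-1}$ changes neither $I^{-1}$ nor the restriction of $\mathfrak b$ to $U_T$, so we may assume that $I$ is divisorial. On $X_T\setminus\overline P$, the ideal $\mathfrak b$ vanishes only along the closed fiber. So $\m^c\cO\subseteq\mathfrak b\cO$ on this open set for some $c\geq1$. Choose $s\in I^{-1}$ congruent to $\sigma$ modulo $\m^{c+1}(I^{-1}\otimes_DT)$, and put $\mathfrak a=sI$. Then
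\[
\mathfrak aT+\m^{c+1}T=\mathfrak b+\m^{c+1}T .
\]
For every $y\in X_\m\setminus\{x\}$, Nakayama's lemma gives $\m^c\cO_{X_T,y}\subseteq\mathfrak a\cO_{X_T,y}$, and faithful flatness gives $\m^c\subseteq\mathfrak a\cO_{X,y}$. In particular, $\mathfrak a$ is nonzero. It is a proper divisorial ideal, so it lies in a height one prime $\p$ of $D$. Since $\m^c\not\subseteq\p D_\p$, no such $y$ is a specialization of $\p$. Therefore $\br(\p)\subseteq d_X^{-1}(x)\subseteq\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D$ be any Noetherian local domain. If $\dim D\ge3$, then (1) fails by (2.4) and Lemma~\ref{high}, and so (2) fails by Lemma~\ref{implications}.

Suppose $\dim D\le2$, and let $R$ range over the localizations of the integral closure of $D$ at its maximal ideals. Each $\Val(R)$ is closed in $\Val(D)$ by Theorem~\ref{VCT}. Every ring in $\cA(D)$ dominates some $R$, so by (2.3) every nonempty closed set with local intersection lies in some $\Val(R)$. Hence each of (1) and (2) holds for $D$ if and only if it holds for all the rings $R$. These rings are Noetherian by (2.4). If $\dim R\le1$, then $\Val(R)$ is a point and both conditions hold. If $\dim R=2$, both are equivalent to $(*)$ by Theorems~\ref{branches} and~\ref{completion}.

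Finally, suppose $\widehat R$ is normal. If an ideal with radical $P$ is isomorphic to $I\widehat R$, then its divisorial hull is a symbolic power $P^{(d)}$, $d\geq1$, whose class comes from $\Cl(R)$. Conversely, if the class of $P^{(d)}$ comes from $\Cl(R)$, then $P^{(d)}\cong I\widehat R$ for a divisorial ideal $I$. The height one primes generate $\Cl(\widehat R)$, so the last assertion follows.
\end{proof}

We conclude the section by evaluating the criterion in several cases.

\begin{corollary}\label{cases}
The Nullstellensatz holds for a two-dimensional excellent normal local domain $D$ if $D$ has a rational singularity or if the residue field of $D$ is algebraic over a finite field.
\end{corollary}

\begin{proof}
The group $\Cl(\widehat D)$ is finite in the first case \cite[\S\S16--17]{Lip} and torsion in the second \cite{Goh}.
\end{proof}

\begin{corollary}\label{complex}
Let $D$ be the local ring of a closed point $p$ on a normal complex projective surface $\Sigma$, and let $\rho:\widetilde\Sigma\to\Sigma$ be a resolution. The Nullstellensatz holds for $D$ if and only if the natural map
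\[
H^1(\widetilde\Sigma,\cO_{\widetilde\Sigma})\longrightarrow(R^1\rho_*\cO_{\widetilde\Sigma})_p
\]
is surjective. In particular, if $\Sigma$ is a rational surface, then it holds if and only if $D$ has a rational singularity.
\end{corollary}

\begin{proof}
Both conditions hold if $D$ is regular, so assume it is not. Let $E_1,\dots,E_r$ be the exceptional curves over $p$, and put $Y=\widetilde\Sigma\times_\Sigma\Spec\widehat D$. Let $W$ be a sufficiently large multiple of an effective divisor supported on the $E_i$ whose negative is ample on $Y$. Then $(R^1\rho_*\cO_{\widetilde\Sigma})_p=H^1(W,\cO_W)$. Also $\Pic Y\to\Pic W$ is bijective: it is injective as in Claim~2 of Lemma~\ref{nearby}, and it is surjective by Grothendieck's existence theorem, since $\dim W=1$.

The group $\Cl(\widehat D)$ is the quotient of $\Pic Y$ by the classes of the $E_i$, and $\Pic\widetilde\Sigma$ maps onto $\Cl(D)$. Hence $\Cl(\widehat D)/\Cl(D)$ is the cokernel of $\Pic\widetilde\Sigma\to\Pic W$.

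Let $G$ be the cokernel of the morphism of algebraic groups $\Pic^0_{\widetilde\Sigma}\to\Pic^0_W$. It is connected, and its Lie algebra is the cokernel of the map in the statement. The group $\Pic^0_W(\CC)$ consists of the classes of degree zero on every $E_i$ \cite[\S9.2]{BLR}. The matrix $(E_i\cdot E_j)$ is nonsingular, and the N\'eron--Severi group of $\widetilde\Sigma$ is finitely generated. Therefore $\Cl(\widehat D)/\Cl(D)$ has a subgroup of finite index that is the quotient of $G(\CC)$ by a finitely generated group. If $G=0$, then $\Cl(\widehat D)/\Cl(D)$ is finite. Otherwise $G(\CC)$ is uncountable with countable torsion subgroup, and the quotient is not torsion. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}\label{cone}
Let $D_1$ and $D_2$ be the local rings at the origin of the complex surfaces
\[
x^3+y^3+z^3=0\qquad\text{and}\qquad x^3+y^3+z^3+x^4+y^4+z^4=0 .
\]
Since $(x,y,z)^4\subseteq(x,y,z)^2(x^2,y^2,z^2)$, the cubic is $3$-determined, and so $\widehat D_1\cong\widehat D_2$. Both rings are normal. If $E$ denotes the Fermat cubic curve, the target of the map in Corollary~\ref{complex} is in both cases
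\[
\bigoplus_{n\ge0}H^1(E,\cO(n))=H^1(E,\cO_E)\cong\CC.
\]
The projective cone over $E$ is resolved by a $\mathbb P^1$-bundle over $E$, for which the map is an isomorphism. So the Nullstellensatz holds for $D_1$. Projection from the origin shows that the second surface is rational. So the Nullstellensatz fails for $D_2$.
\end{example}

\begin{example}
By a theorem of Heitmann \cite{Hei}, every complete local ring of depth at least two that contains a field is the completion of a Noetherian local UFD. For a two-dimensional local UFD $D$ with completion $T$, condition $(*)$ says that each height one prime of $T$ is the radical of a principal ideal.

If $T=\CC[[x,y,z]]/(z^2)$, this is true, so the Nullstellensatz holds for $D$. Yet $\Pic U_T\cong H^2_{(x,y)}(\CC[[x,y]])$ is nonzero and torsion-free. Thus $(*)$ cannot in general be replaced by the condition that $\Pic U_D\to\Pic U_T$ have torsion cokernel.

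If $T=\mathbb F_p[[x,y,z]]/(xy)$, then the prime $(x,z)$ is not the radical of a principal ideal, since every nonunit lies in a height one prime containing $y$. So the Nullstellensatz fails for $D$, and excellence cannot be dropped from the second case of Corollary~\ref{cases}.
\end{example}

\section{Questions}

Question~5.1 of \cite{HLOT2} asks whether, for a regular local ring $D$ of dimension greater than two, a closed disconnected subset of $\Val(D)$ can intersect to a local ring dominating $D$. By Theorem~\ref{main} and (2.3), such a subset exists for every Noetherian local domain of dimension greater than two. It also exists for the two-dimensional ring $D_2$ of Example~\ref{cone}.

Question~5.2 of \cite{HLOT2} asks for a local domain $A$, not a valuation ring, such that $A=(\m_A:\m_A)$ and $A=A(Z)\cap V$, where $Z\subseteq\Val(A)$, $V\in\Val(A)$ and $A(Z)\not\subseteq V$. No such ring exists. To see this, let $J=\bigcap_{W\in Z}\M_W$, an ideal of $A(Z)$ containing $\m_A$. If $g\in J\setminus V$, then $(1+g)^{-1}\in A(Z)\cap\M_V=\m_A$. But this element is a unit in each $W\in Z$, which is impossible. Hence $J\subseteq A$, so $J=\m_A$ and $A(Z)\subseteq(\m_A:\m_A)=A\subseteq V$.

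The Nullstellensatz holds for $(D,F)$ when $\dim\Val_F(D)=0$, since (Sep) is then vacuous, and it fails when $\dim\Val_F(D)\ge2$. When $\dim\Val_F(D)=1$, our theorems decide it if $D$ is Henselian, or if $D$ is Noetherian with quotient field $F$. We have not obtained a criterion for the remaining pairs. The proof of Theorem~\ref{branches} uses the fact that the closed fiber of a normal model has finitely many components, and without this we do not know the answer to the following question.

\begin{question}
Does the Nullstellensatz for an arbitrary pair $(D,F)$ imply {\rm(Con)}?
\end{question}

\end{document}
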